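\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\dm}{/\!\!/}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Commutativity of association schemes\\[2mm] of prime square order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
Hanaki, Hirasaka, and Uno asked whether every association scheme of order $p^2$,
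with $p$ prime, is commutative.  We prove this for every scheme having two nontrivial
closed subsets, for every extension of $T$ by $U$ in which the common valency of $T$
divides that of $U$, and for every scheme, primitive or not, whose nontrivial valencies
are all equal, all divisible by $p-1$, or all divisible by $p+1$.  The general question
remains open.  We show that integrality of structure constants and multiplicities
cannot settle it, by giving a noncommutative parameter set of order $p^2$ for
infinitely many $p$.
\end{abstract}

\section{Introduction}

We first recall what association schemes are and how they relate to groups.  Our
notation is that of Zieschang \cite{PHZ}.

Let $X$ be a finite set.  A scheme on $X$ is a partition $S$ of $X\times X$ into nonempty
sets, with the following properties:
\begin{enumerate}
\item The diagonal $1=1_X$ belongs to $S$.
\item If $s\in S$, then its transpose $s^*$ belongs to $S$.
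\item For $r,s,t\in S$ there is a number $a_{rst}$ such that, whenever $(x,y)\in t$,
exactly $a_{rst}$ points $z$ satisfy $(x,z)\in r$ and $(z,y)\in s$.
\end{enumerate}
The order of $S$ is $|X|$.  We write $xs=\{y:(x,y)\in s\}$, and call $n_s=|xs|$ the
valency of $s$.  For $R\subseteq S$, we let $R^\#=R\setminus\{1\}$.  The scheme is
commutative if $a_{rst}=a_{srt}$ for all $r,s,t$.  Schemes all of whose valencies are $1$
are called thin, and these correspond to finite groups.

The role of subgroups is played by closed subsets, that is, by subsets $T\subseteq S$
whose union is an equivalence relation.  The equivalence classes $xT$ are the cosets of
$T$; they all have the same size, which we call the order of $T$.  Each coset $C$ carries
a subscheme $T_C$, and the set of cosets carries a quotient scheme $S\dm T$, whose
elements are the sets $s^T=\{(C,D):s\cap(C\times D)\neq\emptyset\}$.  We call $T$
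nontrivial if it differs from $\{1\}$ and $S$.  A scheme with no nontrivial closed
subset is primitive.

The extension problem asks for the schemes $S$ with a given subscheme and a given
quotient.  Bang, Hirasaka, and Song \cite{BHS} constructed semidirect products, in which
the closed subset has a complement, and French \cite{F} generalized their construction.
The results which recover a split extension from these constructions
(\cite[7.4]{PHZ}, \cite{F}) assume that certain complex products have only one
element.  Without this assumption little is known, even when the subscheme and the
quotient have the same prime order $p$.  For instance, every affine plane of order $p$
gives such an extension.

For groups, the first fact one learns about this case is that a group of order $p^2$ is
abelian.  Hanaki and Uno \cite{HU} proved that a scheme $U$ of prime order is
commutative, and that all elements of $U^\#$ have the same valency.  We denote this
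{\it common valency} by $k_U$.  The next step is the following question from \cite{HHU}.

\begin{question}\label{q}
Is every scheme of order $p^2$ commutative?
\end{question}

Hanaki, Hirasaka, and Uno \cite{HHU} showed that the answer is yes if the scheme has a
nontrivial thin closed subset, or if it comes from a permutation group.  Hanaki showed
the same for schemes with a nontrivial thin quotient (see the introduction to
\cite{HHU}).  A group is present in each of these hypotheses.  Our main theorem does
not require one.

\begin{thm}\label{thm:main}
Let $p$ be a prime.  A scheme $S$ of order $p^2$ is commutative if any one of the
following conditions holds.
\begin{enumerate}
\item[(1)] $S$ has two distinct nontrivial closed subsets.
\item[(2)] $S$ has a nontrivial closed subset $T$ such that $k_T$ divides $k_{S\dm T}$.
\item[(3)] The valencies of the elements of $S^\#$ are all divisible by $p-1$, or all
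divisible by $p+1$.
\item[(4)] No valency is divisible by $p$, and the valencies are totally ordered by
divisibility.
\end{enumerate}
\end{thm}

Condition (1) holds whenever a closed subset of order $p$ has a complement.  So every
extension of order $p^2$ which is split in this sense is commutative, with no assumption
on complex products.  Condition (2) holds when $S\dm T$ has only two elements, and for
every extension of a scheme of order $p$ by itself.  Its special case $k_T=1$ is the main
theorem of \cite{HHU}.  Conditions (3) and (4) also apply to primitive schemes, and (4)
holds whenever all elements of $S^\#$ have the same valency.

Our argument says more than commutativity.  Under (1), (3), or (2) with
$k_T=k_{S\dm T}$, we show that the multiplicities of $S$ are the same as its valencies,
and that $S$ refines a decomposition of the complete graph into strongly regular graphs
of Latin square or negative Latin square type.

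We do not answer Question \ref{q} in full.  An imprimitive counterexample would have
exactly one nontrivial closed subset $T$, with $k_T\nmid k_{S\dm T}$, and we cannot rule
this out.  For primitive schemes there is a real obstruction:  for every prime
$p\equiv 6\pmod{35}$, we construct a noncommutative algebra whose structure constants
and multiplicities have the integrality properties required of a scheme of order $p^2$.

From Hanaki and Uno \cite{HU} we take the idea of summing characters over Galois orbits
and reducing modulo $p$ by means of Hanaki's locality theorem \cite{H}.  The new
ingredient is Proposition \ref{prop:identity}, which writes
$-\sum_\chi\chi(1)(\chi(1)-1)$ as a positive combination of numbers of the form
$g(g-1)$.  Commutativity follows once enough of the numbers $g$ are known to be integers.

Sections \ref{sec:char} and \ref{sec:closed} collect what we need about characters and
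closed subsets.  We prove the identity in Section \ref{sec:identity}, and
Theorem \ref{thm:main} in Section \ref{sec:comm}.  Section \ref{sec:prop} describes the
structure of the resulting schemes, and Section \ref{sec:example} contains the
noncommutative parameter sets.

\section{Characters of schemes}\label{sec:char}

Let $S$ be a scheme of order $n$ on $X$.  We write $\sigma_s$ for the adjacency matrix of
$s\in S$, and $I$ and $J$ for the identity matrix and the all-ones matrix.  For a
commutative ring $R$, the $R$-span of the matrices $\sigma_s$ is an algebra $RS$.

We recall some standard facts; see \cite{Hig} or \cite{PHZ}.  The algebra $\CC S$ is
semisimple.  We let $\Irr(S)$ be its set of irreducible characters, and abbreviate
$\chi(\sigma_s)$ to $\chi(s)$.  The trace on $\CC^X$ decomposes as $\tr=\sum_\chi m_\chi\chi$,
where the multiplicities $m_\chi$ are positive integers.  The principal character
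$s\mapsto n_s$ has multiplicity $1$.  We have $|S|=\sum_\chi\chi(1)^2$, and $S$ is
commutative if and only if every $\chi(1)$ is $1$.  Each $\chi(s)$ is a sum of $\chi(1)$
eigenvalues of $\sigma_s$, and $\chi(s^*)=\overline{\chi(s)}$.  The central primitive
idempotent belonging to $\chi$ is
\[e_\chi=\frac{m_\chi}{n}\sum_{s\in S}\frac{\chi(s^*)}{n_s}\,\sigma_s.\]
Galois conjugation permutes $\Irr(S)$, preserving degrees and multiplicities.

\begin{defn}
An {\it orbit character} of $S$ is the sum of the characters in a Galois orbit of
nonprincipal irreducible characters.  We let $\Oo$ denote the set of orbit characters.
For $\Phi\in\Oo$, we let $m_\Phi$ be the common multiplicity of the constituents of
$\Phi$, and we let $e_\Phi$ be the sum of their idempotents.
\end{defn}

An orbit character takes integer values on $\ZZ S$, so $\Phi(s^*)=\Phi(s)$ and
\begin{equation}\label{eqn:idem}
e_\Phi=\frac{m_\Phi}{n}\sum_{s\in S}\frac{\Phi(s)}{n_s}\,\sigma_s.
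\end{equation}
Applying the principal character and an orbit character $\Phi'$ to
Equation (\ref{eqn:idem}), we get
\begin{equation}\label{eqn:orth}
\sum_{s\in S^\#}\Phi(s)=-\Phi(1),\qquad
\sum_{s\in S^\#}\frac{\Phi(s)\Phi'(s)}{n_s}
=\delta_{\Phi\Phi'}\frac{n\,\Phi(1)}{m_\Phi}-\Phi(1)\Phi'(1).
\end{equation}
Computing the traces of $I$ and of $\sigma_s$, for $s\in S^\#$, we get
\begin{equation}\label{eqn:trace}
\sum_{\Phi\in\Oo}m_\Phi\Phi(1)=n-1,\qquad \sum_{\Phi\in\Oo}m_\Phi\Phi(s)=-n_s.
\end{equation}

We will use two published theorems.

\begin{thm}[Hanaki and Uno \cite{HU}]\label{thm:HU}
A scheme $U$ of prime order $p$ is commutative, and its nonprincipal irreducible
characters form one Galois orbit.  The multiplicities of these characters and the
valencies of the elements of $U^\#$ are all equal to one number $k_U$.
\end{thm}

Thus $U$ has a single orbit character $\Theta_U$, and by Equation (\ref{eqn:trace}),
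\begin{equation}\label{eqn:theta}
\Theta_U(1)=\frac{p-1}{k_U},\qquad \Theta_U(u)=-1\quad\text{for }u\in U^\#.
\end{equation}

\begin{thm}[Hanaki \cite{H}]\label{thm:local}
If the order of $S$ is a power of the prime $p$, and $F$ is a field of
characteristic $p$, then $FS$ is a local algebra.
\end{thm}

In the next lemma, $\ZZ_{(p)}$ is the ring of rational numbers with denominator prime
to $p$.

\begin{lem}\label{lem:cong}
Suppose $n$ is a power of $p$.  If $z\in\ZZ_{(p)}S$ has row sum $c$, then the
characteristic polynomial of $z$ is congruent to $(\lambda-c)^n$ modulo $p$.  Moreover,
\[\Phi(s)\equiv\Phi(1)n_s\pmod p\qquad\text{for all }\Phi\in\Oo\text{ and }s\in S.\]
\end{lem}

\begin{proof}
Taking row sums is a homomorphism from ${\mathbb F}_pS$ onto ${\mathbb F}_p$.  By
Theorem \ref{thm:local}, its kernel is the radical of ${\mathbb F}_pS$.  So $z-cI$ is
nilpotent modulo $p$, which gives the first statement.  Taking $z=\sigma_s$, we see that
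every eigenvalue of $\sigma_s$ is congruent to $n_s$ modulo any prime ideal over $p$.
The integer $\Phi(s)$ is a sum of $\Phi(1)$ such eigenvalues.
\end{proof}

\section{Closed subsets}\label{sec:closed}

From here through Section \ref{sec:prop}, $S$ is a scheme of order $p^2$ on $X$.  In this
section, $T$ is a nontrivial closed subset of $S$.  Then $T$ has $p$ cosets, each of size
$p$, so Theorem \ref{thm:HU} applies to $S\dm T$ and to each $T_C$.  Restriction of
matrices to $C\times C$ is an isomorphism from $\CC T$ to $\CC T_C$, and all elements of
$T^\#$ have the same valency $k_T$.  We let $W\subseteq\CC^X$ be the space of vectors
which are constant on each coset.

\begin{lem}\label{lem:normal}
The spaces $W$ and $W^\perp$ are invariant under $\CC S$.
\end{lem}

\begin{proof}
Since $\CC S$ is closed under taking adjoints, it is enough to show that
$\sigma_sW\subseteq W$ for each $s\in S$.  This is clear if $s\in T$, so suppose
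$s\notin T$.  Fix a coset $C$, and for each coset $D$ define a column vector
$f_D\in\ZZ^C$ by $f_D(x)=|xs\cap D|$.  We must show that each $f_D$ is constant.

Let $\sigma_T=\sum_{t\in T}\sigma_t$, and let $M$ be the restriction of
$\sigma_s\sigma_T\sigma_{s^*}$ to $C\times C$.  Then $M\in\ZZ T_C$, and
\[M=\sum_D f_Df_D^{\top}.\]
Since $s\notin T$, we have $f_C=0$, so $M$ has rank at most $p-1$.  Also, $M$ is nonzero
and has nonnegative entries, so the principal character of $T_C$ does not vanish on $M$.
Hence some nonprincipal irreducible character of the commutative scheme $T_C$ vanishes
on $M$.  These characters are Galois conjugate and $M$ is rational, so they all vanish
on $M$.  Thus $M$ is a multiple of the all-ones matrix.  If $w$ is a real vector on $C$
whose entries sum to zero, then $\sum_D(w^\top f_D)^2=w^\top Mw=0$.  Therefore each
$f_D$ is constant.
\end{proof}

\begin{notn}
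We write $k=k_{S\dm T}$ and $k'=k_T$, and we set $d=(p-1)/k$ and $d'=(p-1)/k'$.  Thus
$|T^\#|=d'$.
\end{notn}

\begin{lem}\label{lem:chars}
If $s\notin T$, then $k$ divides $n_s$, and $|xs\cap yT|=n_s/k$ for all $(x,y)\in s$.
There is an orbit character $\Psi_T$ with the following properties.
\begin{enumerate}
\item[(a)] $\Psi_T$ is a sum of $d$ characters of degree $1$ and multiplicity $k$.
\item[(b)] $\Psi_T(t)=dk'$ for $t\in T^\#$, and $\Psi_T(s)=-n_s/k$ for $s\notin T$.
\item[(c)] If $\Phi\in\Oo$ and $\Phi\neq\Psi_T$, then $d'$ divides $\Phi(1)$, and
$\Phi(t)=-\Phi(1)/d'$ for $t\in T^\#$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the characteristic vectors of the cosets as a basis of $W$.  By
Lemma \ref{lem:normal}, $\sigma_s$ acts on $W$ by the matrix whose $(C,D)$ entry is
$|xs\cap D|$, for any $x\in C$.  This entry is zero unless $(C,D)\in s^T$.  In that case
we may choose $(x,y)\in s\cap(C\times D)$, and the entry equals
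$a_s=\sum_{t\in T}a_{sts}$.  So $\sigma_s$ acts on $W$ as $a_s\sigma_{s^T}$.  Comparing
row sums, we find that $a_s=n_s/k$ if $s\notin T$, and $a_s=n_s$ if $s\in T$.  This
proves the first statement.

The action on $W$ therefore maps $\CC S$ onto $\CC(S\dm T)$, and $\QQ S$ onto
$\QQ(S\dm T)$.  Composing $\Theta_{S\dm T}$ with this map gives an orbit character
$\Psi_T$ of $S$, and (b) follows from Equation (\ref{eqn:theta}).  The orthogonal
projection onto $W$ is $\sigma_T/p$, which lies in $\CC S$.  So $W$ and $W^\perp$ have no
irreducible constituent in common, and (a) follows from Theorem \ref{thm:HU}.

If $\Phi\neq\Psi_T$, then the constituents of $\Phi$ occur in $W^\perp$, where $\sigma_T$
acts as zero.  The restriction of $\Phi$ to $\CC T\cong\CC T_C$ is then a
rational-valued character which does not contain the principal character.  It is
therefore an integer multiple of $\Theta_{T_C}$, and (c) follows from
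Equation (\ref{eqn:theta}).
\end{proof}

\begin{lem}\label{lem:two}
If $P$ is a nontrivial closed subset different from $T$, then $k_P=k_{S\dm T}$ and
$k_T=k_{S\dm P}$.
\end{lem}

\begin{proof}
The order of the closed subset $T\cap P$ is a proper divisor of $p$.  So $T\cap P=\{1\}$,
and a coset of $T$ meets a coset of $P$ in at most one point.  If $s\in P^\#$ and
$(x,y)\in s$, then $xs\cap yT=\{y\}$, so $n_s=k_{S\dm T}$ by Lemma \ref{lem:chars}.  The
second equation follows by symmetry.
\end{proof}

\section{An identity}\label{sec:identity}

\begin{defn}\label{def:g}
Let $q$ be either $p$ or $-p$.  For $s\in S^\#$ and $\Phi\in\Oo$, define rational numbers
\[g(s,\Phi)=\frac1q\left(\Phi(s)+\frac{\Phi(1)\,n_s}{q-1}\right),\qquad
h(s,\Phi)=\frac{m_\Phi}{n_s}\,g(s,\Phi)\bigl(g(s,\Phi)-1\bigr).\]
Also let
\[\Delta=\sum_{\chi\in\Irr(S)}\chi(1)\bigl(\chi(1)-1\bigr).\]
\end{defn}

Note that $\Delta\geq0$, with equality if and only if $S$ is commutative.

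\begin{lem}\label{lem:g}
For $s\in S^\#$ and $\Phi,\Phi'\in\Oo$, we have
\[\sum_{\Phi\in\Oo}m_\Phi\, g(s,\Phi)=n_s
\qquad\text{and}\qquad
\sum_{s\in S^\#}\frac{g(s,\Phi)\,g(s,\Phi')}{n_s}=\delta_{\Phi\Phi'}\frac{\Phi(1)}{m_\Phi}.\]
\end{lem}

\begin{proof}
The order of $S$ is $q^2$.  By Equation (\ref{eqn:trace}), the first sum is
\[\frac1q\left(-n_s+\frac{q^2-1}{q-1}\,n_s\right)=n_s.\]
We expand the second sum using Equation (\ref{eqn:orth}) and
$\sum_{s\in S^\#}n_s=q^2-1$.  After multiplying by $q^2$, the result is
\[\delta_{\Phi\Phi'}\frac{q^2\Phi(1)}{m_\Phi}
+\Phi(1)\Phi'(1)\left(-1-\frac{2}{q-1}+\frac{q^2-1}{(q-1)^2}\right),\]
and the expression in parentheses is zero.
\end{proof}

\begin{prop}\label{prop:identity}
We have \ $\displaystyle\sum_{s\in S^\#}\sum_{\Phi\in\Oo}h(s,\Phi)=-\Delta$.
\end{prop}

\begin{proof}
Let $\chi$ range over the nonprincipal irreducible characters.  Summing first over $s$
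and using the second equation of Lemma \ref{lem:g}, we get
\[\sum_{s,\Phi}\frac{m_\Phi}{n_s}\,g(s,\Phi)^2=\sum_\Phi\Phi(1)=\sum_\chi\chi(1).\]
Summing first over $\Phi$ and using the first equation, we get
\[\sum_{s,\Phi}\frac{m_\Phi}{n_s}\,g(s,\Phi)=|S^\#|=\sum_\chi\chi(1)^2.\]
Now subtract.
\end{proof}

\begin{lem}\label{lem:integer}
If $q-1$ divides $\Phi(1)n_s$, then $g(s,\Phi)$ is an integer.  In this case
$h(s,\Phi)\geq0$, with equality only if $g(s,\Phi)\in\{0,1\}$.
\end{lem}

\begin{proof}
Write $\Phi(1)n_s=(q-1)c$ with $c\in\ZZ$.  By Lemma \ref{lem:cong}, we have
$\Phi(s)\equiv-c\pmod p$.  So $g(s,\Phi)=(\Phi(s)+c)/q$ is an integer.
\end{proof}

The terms which involve a closed subset or its quotient need not be integral, but they
can be computed exactly.

\begin{lem}\label{lem:block}
Let $q=p$, and let $T$ be a nontrivial closed subset.  Then
\[g(t,\Psi_T)=k'/k\quad\text{for }t\in T^\#,\qquad\text{and}\qquad
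\sum_{t\in T^\#}h(t,\Psi_T)=d-d'.\]
If exactly one of the statements $s\in T^\#$ and $\Phi=\Psi_T$ is true, then
$g(s,\Phi)=0$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:chars} and the equations $dk=d'k'=p-1$.  For $t\in T^\#$,
$s\notin T$, and $\Phi\neq\Psi_T$, we have
\begin{align*}
p\,g(t,\Psi_T)&=dk'+\frac{dk'}{p-1}=\frac{pk'}{k},\\
p\,g(s,\Psi_T)&=-\frac{n_s}{k}+\frac{dn_s}{p-1}=0,\\
p\,g(t,\Phi)&=-\frac{\Phi(1)}{d'}+\frac{\Phi(1)k'}{p-1}=0.
\end{align*}
Since $m_{\Psi_T}=k$ and $n_t=k'$, we get $h(t,\Psi_T)=k'/k-1=d/d'-1$.  There are $d'$
elements in $T^\#$.
\end{proof}

\section{Commutativity}\label{sec:comm}

We now treat the four conditions of Theorem \ref{thm:main} in turn.

\begin{prop}\label{prop:1}
If $S$ has distinct nontrivial closed subsets $T$ and $P$, then $S$ is commutative.
\end{prop}

\begin{proof}
Take $q=p$, and let $k$, $k'$, $d$, and $d'$ refer to $T$.  By Lemma \ref{lem:two},
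replacing $T$ by $P$ interchanges $k$ with $k'$ and $d$ with $d'$.  The sets $T^\#$ and
$P^\#$ are disjoint.  By Lemma \ref{lem:block}, the pairs $(t,\Psi_T)$ with $t\in T^\#$
contribute $d-d'$ to the sum in Proposition \ref{prop:identity}, while the pairs
$(t,\Psi_P)$ with $t\in P^\#$ contribute $d'-d$.  These contributions cancel.

Let $(s,\Phi)$ be any other pair with $g(s,\Phi)\neq0$.  By Lemma \ref{lem:block},
applied to $T$ and to $P$, we have $\Phi\neq\Psi_T$ and $s\notin P$.  By
Lemma \ref{lem:chars}, applied to $T$ and to $P$, it follows that $d'$ divides $\Phi(1)$
and that $k_{S\dm P}=k'$ divides $n_s$.  So $p-1$ divides $\Phi(1)n_s$, and
$h(s,\Phi)\geq0$ by Lemma \ref{lem:integer}.  Hence $-\Delta\geq0$, so $\Delta=0$.
\end{proof}

\begin{prop}\label{prop:2}
If $S$ has a nontrivial closed subset $T$ such that $k_T$ divides $k_{S\dm T}$, then $S$
is commutative.
\end{prop}

\begin{proof}
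Take $q=p$.  If $s\notin T$ and $\Phi\neq\Psi_T$, then $k$ divides $n_s$ and $d'$ divides
$\Phi(1)$, by Lemma \ref{lem:chars}.  Since $k'$ divides $k$, Lemma \ref{lem:integer}
gives $h(s,\Phi)\geq0$.  By Lemma \ref{lem:block}, the remaining terms in
Proposition \ref{prop:identity} add up to $d-d'$.  Therefore
\[\Delta\leq d'-d<d'.\]
Suppose some orbit character $\Phi$ has constituents of degree $f\geq2$.  Then
$\Phi\neq\Psi_T$ by Lemma \ref{lem:chars}(a), so $\Phi(1)\geq d'$ by
Lemma \ref{lem:chars}(c).  The constituents of $\Phi$ then contribute
$(f-1)\Phi(1)\geq d'$ to $\Delta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:3}
If the valencies of the elements of $S^\#$ are all divisible by $p-1$, or all divisible
by $p+1$, then $S$ is commutative.
\end{prop}

\begin{proof}
Take $q=p$ in the first case and $q=-p$ in the second.  Every $h(s,\Phi)$ is nonnegative
by Lemma \ref{lem:integer}, so $\Delta=0$ by Proposition \ref{prop:identity}.
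\end{proof}

For Condition (4) we need two lemmas.  The second is a divisibility statement of the
kind that goes back to Frame; compare \cite{Hig}.

\begin{lem}\label{lem:pprime}
If no valency of $S$ is divisible by $p$, then no multiplicity is divisible by $p$.
\end{lem}

\begin{proof}
Suppose $m_\Phi=pc$ with $c\in\ZZ$.  By Equation (\ref{eqn:idem}) and
Lemma \ref{lem:cong}, the matrix
\[z=e_\Phi-\frac{c\,\Phi(1)}{p}\,J
=\sum_{s\in S}\frac{c}{n_s}\cdot\frac{\Phi(s)-\Phi(1)n_s}{p}\,\sigma_s\]
lies in $\ZZ_{(p)}S$.  Its row sum is $-pc\,\Phi(1)$, so its characteristic polynomial is
congruent to a power of $\lambda$ modulo $p$.  But $z$ has the eigenvalue $1$ on the
image of $e_\Phi$, a contradiction.
\end{proof}

\begin{lem}\label{lem:frame}
Let $b$ be a power of a prime $\ell\neq p$, and let $D$ be the sum of $\chi(1)^2$ over
those $\chi\in\Irr(S)$ for which $b$ divides $m_\chi$.  Then at least $D$ elements of $S$
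have valency divisible by $b$.
\end{lem}

\begin{proof}
We may assume $b>1$.  Let $e$ be the sum of those $e_\Phi$ for which $b$ divides
$m_\Phi$, and let $L=\ZZ S\cap e\,\QQ S$.  As an abelian group, $L$ is a direct summand
of $\ZZ S$ of rank $D$.  So its image in $\ZZ S/\ell\,\ZZ S$ has dimension $D$.  If
$z=\sum_sz_s\sigma_s$ lies in $L$, then
\[p^2n_sz_s=\tr(z\sigma_{s^*})=\sum_{\Phi:\ b\mid m_\Phi}m_\Phi\Phi(z\sigma_{s^*})
\equiv0\pmod b.\]
Thus $\ell$ divides $z_s$ whenever $b$ does not divide $n_s$.  The image of $L$
therefore lies in the span of those $\sigma_s$ for which $b$ divides $n_s$.
\end{proof}

\begin{prop}\label{prop:4}
If no valency of $S$ is divisible by $p$, and the valencies are totally ordered by
divisibility, then $S$ is commutative.
\end{prop}

\begin{proof}
List the valencies as $\nu_1\mid\nu_2\mid\cdots\mid\nu_{|S|}$.  Form a second list of
length $|S|$ by writing down $m_\chi$ exactly $\chi(1)^2$ times for each
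$\chi\in\Irr(S)$.  By Lemmas \ref{lem:pprime} and \ref{lem:frame}, every prime power
divides at least as many entries of the first list as of the second.

If the second list has two entries, neither of which divides the other, replace them by
their greatest common divisor and their least common multiple.  This increases the sum
of the list, and preserves both its product and the number of entries divisible by each
prime power.  After finitely many steps we reach a list which can be ordered as
$\mu_1\mid\mu_2\mid\cdots\mid\mu_{|S|}$.  Comparing one prime power at a time, we see
that $\mu_i$ divides $\nu_i$ for each $i$.  Hence
\[\sum_\chi m_\chi\chi(1)^2\leq\sum_i\mu_i\leq\sum_i\nu_i=p^2=\sum_\chi m_\chi\chi(1),\]
so every $\chi(1)$ is $1$.
\end{proof}

Theorem \ref{thm:main} now follows from Propositions \ref{prop:1}, \ref{prop:2},
\ref{prop:3}, and \ref{prop:4}.

\section{Properties of the commutative schemes}\label{sec:prop}

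We next examine the cases of equality in the arguments above.

\begin{thm}\label{thm:structure}
Suppose that $S$ satisfies Condition (1) or (3) of Theorem \ref{thm:main}, or that $S$
has a nontrivial closed subset $T$ with $k_T=k_{S\dm T}$.  Let $q=\pm p$ be as in the
corresponding proof in Section \ref{sec:comm}.
\begin{enumerate}
\item[(a)] The valencies of $S$ and the multiplicities of $S$ are the same numbers,
counted with repetition.
\item[(b)] There is a partition of $S^\#$ into sets $S_\Phi$, one for each $\Phi\in\Oo$,
such that
\[\sum_{s\in S_\Phi}\sigma_s=q\,e_\Phi-r_\Phi I+\frac{r_\Phi}{q}J,
\qquad\text{where } r_\Phi=\frac{m_\Phi\Phi(1)}{q-1}\in\ZZ.\]
\item[(c)] The union of $S_\Phi$ is a strongly regular graph (possibly complete or
disconnected) with parameters
\[\bigl(q^2,\ r(q-1),\ q+r^2-3r,\ r^2-r\bigr),\qquad r=r_\Phi.\]
Together with $1_X$, these graphs form a scheme on $X$.
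\end{enumerate}
\end{thm}

\begin{proof}
Call a pair {\it exceptional} if we are using Condition (1) and the pair is
$(t,\Psi_T)$ with $t\in T^\#$ or $(t,\Psi_P)$ with $t\in P^\#$.  The proofs of
Propositions \ref{prop:1}, \ref{prop:2}, and \ref{prop:3}, together with
Lemma \ref{lem:block}, show that $g$ is an integer on every pair which is not
exceptional.  They also show that the values of $h$ on these pairs add up to
$-\Delta=0$.  So $g$ takes only the values $0$ and $1$ on them.  On exceptional pairs
$g$ is positive.  In particular, $g\geq0$ everywhere.

Let $S_\Phi=\{s\in S^\#:g(s,\Phi)>0\}$.  By the second equation of Lemma \ref{lem:g},
these sets are nonempty and pairwise disjoint.  By the first equation, they cover
$S^\#$, and
\begin{equation}\label{eqn:gval}
g(s,\Phi)=n_s/m_\Phi\quad\text{for }s\in S_\Phi.
\end{equation}

If $\Phi$ belongs to no exceptional pair, then $g(s,\Phi)=1$ for $s\in S_\Phi$.  So
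$n_s=m_\Phi$, and Lemma \ref{lem:g} gives $|S_\Phi|=\Phi(1)$, which is the number of
constituents of $\Phi$.  Under Condition (1), it remains to consider $S_{\Psi_T}=T^\#$
and $S_{\Psi_P}=P^\#$.  By Lemmas \ref{lem:chars}(a) and \ref{lem:two}, the valencies in
$T^\#$ match the multiplicities of the constituents of $\Psi_P$, and those in $P^\#$
match those of $\Psi_T$.  This proves (a).

Write $A=\sum_{s\in S_\Phi}\sigma_s$ and $r=r_\Phi$.  For $s\in S^\#$,
Definition \ref{def:g} gives
\[\frac{m_\Phi\Phi(s)}{n_s}=q\,\frac{m_\Phi\,g(s,\Phi)}{n_s}-r.\]
So Equations (\ref{eqn:idem}) and (\ref{eqn:gval}) yield
\[q^2e_\Phi=r(q-1)I+qA-r(J-I),\]
which is the formula in (b).  The rational number $q-r$ is an eigenvalue of the integer
matrix $A$, so $r$ is an integer.

Since $e_\Phi$ is symmetric, so is $A$.  Since $e_\Phi^2=e_\Phi$ and $e_\Phi J=0$, the
formula in (b) gives $(A+rI)(A+(r-q)I)=r(r-1)J$.  This is the equation of a strongly
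regular graph with the stated parameters.  Finally, $I$ and the matrices $A$ span the
same space as $J$ and the idempotents $e_\Phi$, and this space is closed under
multiplication.  This proves (c).
\end{proof}

\begin{rem}
For a Schur ring over an abelian group, a classical theorem of Schur shows that fusing
Galois conjugate basic sets produces another Schur ring; see \cite[Chapter IV]{W}.
Theorem \ref{thm:structure}(c) is an analogue in which no group is present, while
Theorem \ref{thm:structure}(a) is an analogue of the last sentence of
Theorem \ref{thm:HU}.
\end{rem}

\begin{cor}
Under the hypotheses of Theorem \ref{thm:structure}, no prime other than $p$ ramifies in
the field generated by the character values of $S$.
\end{cor}

\begin{proof}
Let $M=(\chi(s))$ be the character table.  The discriminant of the commutative ring
$\ZZ S$ is $(\det M)^2$.  By the orthogonality relations and
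Theorem \ref{thm:structure}(a),
\[|\det M|^2=p^{2|S|}\,\frac{\prod_sn_s}{\prod_\chi m_\chi}=p^{2|S|}.\]
Each field $\QQ(\chi)$ is a direct factor of $\QQ S$, so its discriminant divides this
number.
\end{proof}

\section{Example}\label{sec:example}

We finish by showing that the answer to Question \ref{q} becomes negative if one retains
only the structure constants and multiplicities of a scheme.  The algebra below is a
standard integral generalized table algebra in the sense of \cite{AFM}.

\begin{prop}\label{prop:example}
Let $j$ be a positive integer, $p=6+35j$, and $N=(p^2-1)/35$.  There is a noncommutative
semisimple $\QQ$-algebra with an anti-involution $*$ and a $*$-invariant basis $B$ of
seven elements, containing $1$, with the following properties.
\begin{enumerate}
\item[(a)] The structure constants with respect to $B$ are nonnegative integers.
\item[(b)] There is an algebra homomorphism $b\mapsto n_b$ whose values on $B$ are $1$,
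$5N$, and $6N$ (five times), with sum $p^2$.  For $b,b'\in B$, the coefficient of $1$ in
$bb'$ is $n_b$ if $b'=b^*$, and is $0$ otherwise.
\item[(c)] The linear map sending $1$ to $p^2$ and the rest of $B$ to $0$ is a
character.  It contains the irreducible characters, of degrees $1,1,1,2$, with
multiplicities $1,30N,N,2N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the symmetric group of degree $3$, with identity $\iota$, and let
$\varepsilon=\iota-\frac16\sum_{x\in G}x$, a central idempotent of $\QQ G$.  Our algebra
is $\QQ\times\QQ G$, with $*$ induced by inversion in $G$.  The homomorphism in (b) is
the first projection.  Note that $N=(1+5j)(1+7j)$.  Set
\[w_\iota=1+5j,\quad c_\iota=-(1+5j),\qquad\text{and}\qquad
w_x=1+6j,\quad c_x=j\quad\text{for }x\neq\iota,\]
and define
\[\beta_x=(p\,w_x,\ p\,x\varepsilon),\qquad b_x=\beta_x+c_x\cdot1,\qquad
B=\{1\}\cup\{b_x:x\in G\}.\]
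Then $b_x^*=b_{x^{-1}}$.  The first coordinate $pw_x+c_x$ of $b_x$ equals $5N$ if
$x=\iota$ and $6N$ otherwise.  Since $\sum_xc_x=-1$ and $\sum_xx\varepsilon=0$, the
element $z=1+\sum_xb_x$ equals $(p^2,0)$.  It follows that
$\beta_x\beta_y=p\beta_{xy}+(w_xw_y-w_{xy})z$, and hence
\begin{equation}\label{eqn:product}
b_xb_y=p\,b_{xy}+c_yb_x+c_xb_y+(w_xw_y-w_{xy})z-(p\,c_{xy}+c_xc_y)\cdot1.
\end{equation}

Expand $z$ in Equation (\ref{eqn:product}).  The coefficient of each $b_v$ is then an
integer which is at least $(1+5j)^2-(1+6j)-2(1+5j)=25j^2-6j-2$, and so is positive.  The
coefficient of $1$ is
\[w_xw_y-w_{xy}-p\,c_{xy}-c_xc_y=
\begin{cases}
5N&\text{if }x=y=\iota,\\
6N&\text{if }y=x^{-1}\neq\iota,\\
0&\text{if }xy\neq\iota,
\end{cases}\]
as one sees by substituting the values above.

Now let $\tau$ be the character which is the identity on the factor $\QQ$ and is
$N(29\cdot1_G+\rho)$ on the factor $\QQ G$, where $\rho$ is the regular character of $G$.
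It has the multiplicities listed in (c), and $\tau(1)=1+35N=p^2$.  We have
$1_G(x\varepsilon)=0$ for all $x$, while $\rho(\varepsilon)=5$ and
$\rho(x\varepsilon)=-1$ for $x\neq\iota$.  Thus
\[\tau(b_\iota)=N\bigl(5-35(1+5j)+5p\bigr)=0,\qquad
\tau(b_x)=N(6+35j-p)=0\quad\text{for }x\neq\iota.\]
By Equation (\ref{eqn:product}), the seven elements of $B$ are therefore orthogonal, with
nonzero norms, for the form $(a,b)\mapsto\tau(ab^*)$.  So $B$ is a basis, and (a), (b),
and (c) follow.
\end{proof}

By Dirichlet's theorem, $6+35j$ is prime for infinitely many $j$.  The first case is
$p=41$.  Here the order is $1681$, the valencies are
\[1,\ 240,\ 288,\ 288,\ 288,\ 288,\ 288,\]
and the characters of degrees $1,1,1,2$ have multiplicities $1,1440,48,96$.  Since every
$b_v$ occurs in every product $b_xb_y$, a scheme with these structure constants would be
primitive.  We do not know whether one exists.  A positive answer to Question \ref{q}
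would have to exclude every one of these parameter sets by some further argument.

\end{document}
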